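\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dfn}[1]{{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\bbm}{\begin{bmatrix}}
\newcommand{\ebm}{\end{bmatrix}}
\newcommand{\bbms}{\left[\begin{smallmatrix}}
\newcommand{\ebms}{\end{smallmatrix}\right]}

\title[The free Cauchy formula]{The noncommutative free Cauchy formula, envelopes of holomorphy, and pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that free analytic functions are resolvents. On any uniformly exhausted free domain, a free function which is bounded on the exhausting sets equals $cL(X)^{-1}b$, where $L$ is one linear pencil with operator coefficients that is invertible on the whole domain. No convexity, connectedness or defining inequality is assumed. Consequently all such functions continue, without monodromy, to a common envelope, which is itself the invertibility set of a pencil. We then characterize these sets: a similarity invariant free set is the invertibility set of a linear pencil if and only if it has a uniform plurisubharmonic exhaustion. Finite dimensional pencils do not suffice even approximately, as Runge's theorem fails for free rational functions. Finally, we determine which classical holomorphic functions near a compact set in $\C^d$ extend to bounded free functions.
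\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be holomorphic near a compact set $K\subseteq\C$. Cauchy's formula can be read as
\begin{equation}\label{cauchy}
f(z)=\frac1{2\pi i}\int_\Gamma\frac{f(w)}{w-z}\,dw=c(A-z)^{-1}b,
\end{equation}
where $A$ is multiplication by $w$ on $L^2(\Gamma)$. Likewise, the complement of any nonempty compact set in the plane is a resolvent set. So in one variable, functions and their domains both come from inverting something linear. (See \cite{GKL} for operator-valued functions.)

In several commuting variables this is false. A formula like \eqref{cauchy} continues $f$ to a pseudoconvex subset of $\C^d$, whereas the continuation of a holomorphic function may be multivalued.

Pascoe \cite{Pas} discovered that in free noncommutative function theory analytic continuation is single valued on every connected free set. He also gave a resolvent formula for free plurisubharmonic functions, as a step toward the theory of free pseudoconvex sets sought in \cite{DHKMV}. We show that \eqref{cauchy} itself survives in the free setting, on domains of any shape, and that pseudoconvex free sets are exactly the resolvent sets.

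\subsection{Free noncommutative functions}
We work with $d$-tuples $X=(X_1,\dots,X_d)$ of square complex matrices of all sizes, with the row norm $\|X\|=\|\sum X_jX_j^*\|^{1/2}$. A \dfn{free set} is a set of tuples closed under direct sums and unitary conjugation. Its tuples of size $n$ form its $n$-th \dfn{level}. The \dfn{tube} about a free set $K$ is
$$K^\ve=\{X+H: X\in K,\ \|H\|<\ve\}.$$
Let $U,V$ be Hilbert spaces. A \dfn{free function} assigns $f(X)\in\mathcal B(U,V)\otimes M_n$ to each $X$ of size $n$ in a free set, so that
$$f(X)T=Tf(Y)\quad\text{whenever}\quad X_jT=TY_j\ \text{ for all } j.$$
Such a matrix $T$ is an \dfn{intertwiner}. We suppress identity tensor factors. A locally bounded free function on an open free set is analytic on each level \cite[Chapter 7]{KVV}.

Following the operator domains of \cite{AMop}, an \dfn{exhausted domain} is a union $D=\bigcup K_j$ of bounded free sets such that
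$$K_j^{\ve_j}\subseteq K_{j+1}\quad\text{for some }\ve_j>0.$$
The exhaustion is part of the data. We write $\OO(D)$ for the free functions on $D$ which are bounded on every $K_j$. Examples of exhausted domains include the whole matrix universe, polynomial polyhedra $\{\|\delta(X)\|<1\}$, the noncommutative annulus of \cite{Pas}, and the tube about an arbitrary bounded free set.

A \dfn{pencil} is an expression
$$L(X)=A_0\otimes I-\sum_{j=1}^d A_j\otimes X_j,$$
where the $A_j$ are bounded operators from one Hilbert space to another. Its \dfn{resolvent set} $D_L$ consists of the matrix tuples $X$ for which $L(X)$ is invertible. We call $L$ \dfn{admissible} for $D$ if $D\subseteq D_L$ and $L^{-1}$ is bounded on every $K_j$.

\begin{theorem}[Free Cauchy formula]\label{main}
Let $D$ be an exhausted domain and $f\in\OO(D)$. There are an admissible pencil $L$ and constant bounded operators $b,c$ such that
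$$f(X)=cL(X)^{-1}b\quad\text{for all }X\in D.$$
\end{theorem}

The hypothesis is stronger than the uniform analyticity used in \cite{Pas}, which is a condition at each point separately. It is also necessary, up to extension of $f$. Indeed, $D_L$ is exhausted by sublevel sets of $\max(\|X\|,\|L(X)^{-1}\|)$, and $cL^{-1}b$ is bounded on each of them. For bounded functions on a tube we obtain a version with no loss of radius or norm, Corollary \ref{tube}.

Pencil formulas were known on special domains. For free rational functions they are classical and finite dimensional; see \cite{PV} and its references. On a polynomial polyhedron, bounded functions are linear fractional transforms of $\delta$ \cite{AM,BGM,BMV}, and these can be linearized. Augat, Martin and Shamovich treated germs at $0$ and entire functions \cite{AMS}, and with Tornes they treated row balls \cite{AMTS}. Operator balls are considered in \cite{SSS}. All of these constructions rely on a power series at one center or on a defining inequality. In Theorem \ref{main} neither is available.

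The formula yields a form of universal monodromy which needs no paths and treats all functions at once.

\begin{theorem}[Free envelope theorem]\label{envelope}
Let $D$ be an exhausted domain, and let $\wD$ be the intersection of the resolvent sets of all admissible pencils.
\begin{enumerate}
\item The formula of Theorem \ref{main} extends every $f\in\OO(D)$ to $\wD$. The extension is independent of the formula chosen, respects sums and products, and fixes polynomials.
\item $\wD=D_L$ for a single admissible pencil $L$. In particular $\wD$ is open, and $L^{-1}\in\OO(D)$ cannot be continued along any path leaving $\wD$.
\end{enumerate}
\end{theorem}

It remains to say which sets are resolvent sets. A free set $D$ is \dfn{uniformly pseudoconvex} if it is invariant under similarity, is closed under direct summands, and carries a function $\rho:D\to\mathbb R$ such that:
\begin{enumerate}
\item $\rho$ is unitarily invariant and $\rho(X\oplus Y)=\max(\rho(X),\rho(Y))$;
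\item $\rho$ is plurisubharmonic, in the classical sense, on each level;
\item each sublevel set $\{\rho\le t\}$ is bounded, and some tube about it lies in another sublevel set.
\end{enumerate}
For instance, the largest eigenvalue of a plurisubharmonic free function in the sense of \cite{Pas} satisfies (1) and (2). Similarity invariance is natural here, since free functions extend to similarity orbits.

\begin{theorem}\label{domains}
A free set is the resolvent set of a pencil if and only if it is uniformly pseudoconvex.
\end{theorem}

This is the counterpart for pseudoconvexity of the Effros--Winkler theorem \cite{EW}, which describes closed matrix convex sets by the positivity of pencils. It implies that the analytic map $X\mapsto(X,L(X)^{-1})$ pulls a family of norm balls back to an exhaustion of $D$. So every uniformly pseudoconvex set is described by convex constraints after one linear system is solved.

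In Section \ref{scalarsection} we compare with the commutative theory. The pencil in Theorem \ref{main} cannot be replaced by finite dimensional approximants. Moreover, multivalued continuation is the only obstruction to making a classical function free near a compact set.

Several ideas below come from elsewhere. That solutions of the free resolvent identity are generalized resolvents is an observation of Voiculescu \cite{Voi}. Direct sums of many points serve as universal centers in \cite{Pas26}. The duality in Section \ref{pseudosection} is modeled on Arveson's \cite{Arv}. The picture of free function algebras as localizations of the free algebra is Taylor's \cite{Tay}, and an algebraic relative of Theorem \ref{domains} is the theorem of Krause and \v S\v tov\'\i\v cek on hereditary rings \cite{KS}.

\section{The free Cauchy formula}

\subsection{Two known facts}
Let $f$ be a locally bounded free function on an open free set $D$. Take $Y_0,\dots,Y_k\in D$ and small tuples $H_1,\dots,H_k$ of rectangular matrices. The block bidiagonal tuple with diagonal $Y_0,\dots,Y_k$ and superdiagonal $H_1,\dots,H_k$ lies in $D$. The top right block of the value of $f$ there is denoted
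$$\Delta^kf(Y_0,\dots,Y_k)[H_1,\dots,H_k].$$
By \cite[Chapter 3]{KVV}, it is multilinear in the $H_l$, and for every matrix $T$ of the right size,
\begin{multline}\label{difference}
\Delta^{k+1}f(\dots,Y,Y',\dots)[\dots,H,YT-TY',H',\dots]\\
=\Delta^kf(\dots,Y,\dots)[\dots,H,TH',\dots]-\Delta^kf(\dots,Y',\dots)[\dots,HT,H',\dots].
\end{multline}
If $Y'$ is the last point, there is no $H'$, and the first term on the right is multiplied by $T$ on the right. If $Y$ is the first point, there is no $H$, and the second term is multiplied by $T$ on the left. Here $\Delta^0f=f$. Also, $\Delta^kf(Y,\dots,Y)[H,\dots,H]$ is the $k$-th Taylor coefficient of $z\mapsto f(Y+zH)$.

We also use the realization theorem for a matrix ball \cite{AM,BGM,BMV}.

\begin{theorem}\label{ball}
Let $Z$ be a $p\times q$ matrix of free variables. Let $g$ be a $\mathcal B(U',V')$-valued free function on $\{\|Z\|<1\}$ with $\|g\|\le1$. Then there are a Hilbert space $\EE$ and a contraction
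$$\bbm E_{11}&E_{12}\\E_{21}&E_{22}\ebm:U'\oplus(\EE\otimes\C^p)\to V'\oplus(\EE\otimes\C^q)$$
such that $g(Z)=E_{11}+E_{12}Z(1-E_{22}Z)^{-1}E_{21}$.
\end{theorem}

\subsection{The resolvent identity}
We factor all the derivatives of $f$, at all points, through one Hilbert space. Discarding the redundant part of that space forces the factors to obey a resolvent identity.

A tuple $H$ of $n\times n'$ matrices acts as a row operator $\HH^d\otimes\C^{n'}\to\HH\otimes\C^n$. We write $\widehat H=0\oplus H$ for the resulting map from $(V\oplus\HH^d)\otimes\C^{n'}$ to $(U\oplus\HH)\otimes\C^n$.

\begin{lemma}\label{resolvent}
Let $f$ be a locally bounded free function on an open free set $D$. Let $\Sigma\subseteq D$, $w:\Sigma\to(0,\infty)$ and $\sigma\in\{0,1\}$. For finite $F\subseteq\Sigma$ and $N\geq1$, put
$$X=\bigoplus_{Y\in F}Y\otimes I_N,\qquad W=\bigoplus_{Y\in F}w(Y)I.$$
Suppose that, for all such $F,N$ and all $\|H\|<1$,
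\begin{equation}\label{hyp}
X+WHW\in D\quad\text{and}\quad\|f(X+WHW)-\sigma f(X)\|\le1.
\end{equation}
Then there are a Hilbert space $\HH$ and, for $Y\in\Sigma$ of size $n$, operators
$$M(Y)=\bbm f(Y)&\gamma(Y)\\ \beta(Y)&R(Y)\ebm:(U\oplus\HH)\otimes\C^n\to(V\oplus\HH^d)\otimes\C^n$$
with the following properties.
\begin{enumerate}
\item $\bbms(1-\sigma)f&w\gamma\\ w\beta&w^2R\ebms$ is a contraction at each point of $\Sigma$.
\item For $k\ge1$ and $Y_0,\dots,Y_k\in\Sigma$,
$$\Delta^kf(Y_0,\dots,Y_k)[H_1,\dots,H_k]=\gamma(Y_0)H_1R(Y_1)H_2\cdots R(Y_{k-1})H_k\beta(Y_k).$$
\item For $Y,Y'\in\Sigma$ and every matrix $T$ of the right size,
$$M(Y)T-TM(Y')=M(Y)\big(\widehat YT-T\widehat{Y'}\big)M(Y').$$
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Finitely many points.} Fix $F$, and let $p$ be the sum of the sizes of its points. View $H$ as a $p\times dp$ matrix of $N\times N$ blocks. Then
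$$g(H)=f(X+WHW)-\sigma f(X)$$
is a free function of these blocks, with values in $\mathcal B(U\otimes\C^p,V\otimes\C^p)$. Apply Theorem \ref{ball}. Let $P_Y$ project $\C^p$ onto the block of $Y$, and set
$$\gamma(Y)=\frac{P_YE_{12}P_Y}{w(Y)},\qquad\beta(Y)=\frac{P_YE_{21}P_Y}{w(Y)},\qquad R(Y)=\frac{P_YE_{22}P_Y}{w(Y)^2}.$$
Since $E_{11}=g(0)$, the matrix in (1) is a compression of a contraction.

For (2), take $N=k+1$, with coordinates numbered from $0$. Choose $H$ so that $WHW$ has the block $H_l$ from the $l$-th copy of $Y_l$ to the $(l-1)$-th copy of $Y_{l-1}$, for $1\le l\le k$, and is zero elsewhere. Then $X+WHW$ is the bidiagonal tuple, in direct sum with points of $F$. The block of $g(H)$ from the $k$-th copy of $Y_k$ to the $0$-th copy of $Y_0$ is the left side of (2). The geometric series in Theorem \ref{ball} evaluates it as the right side.

\emph{All points.} Choose an ultrafilter on the finite subsets of $\Sigma$ which contains $\{F:Y\in F\}$ for each $Y$. Let $\EE$ be the Hilbert space ultraproduct of the spaces just obtained. Define $R(Y)$ and $\beta(Y)$ coordinatewise, and define $\gamma(Y)$ by taking weak limits in $V$. For fixed $Y$ the bounds do not depend on $F$. So these operators are well defined, and (1) and (2) hold on all of $\Sigma$.

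\emph{The minimal space.} Break the operators $\gamma(Y)$, $R(Y)$, $\beta(Y)$ into their entries, which act $\EE\to V$, $\EE\to\EE$ and $U\to\EE$ respectively. Write $\gamma_*$ and $\beta_*$ for arbitrary entries of the first and last kind, at arbitrary points. Let $\mathcal R$ be the unital algebra generated by all entries of the middle kind. The spaces
$$\EE_1=\overline{\operatorname{span}}\ \mathcal R\beta_*U,\qquad\EE_0=\{e\in\EE_1:\gamma_*\mathcal Re=0\text{ for all }\gamma_*\}$$
are invariant under $\mathcal R$. Compress everything to $\HH=\EE_1\ominus\EE_0$. This preserves (1) and (2). After compression, the vectors $\mathcal R\beta_*U$ span a dense subspace of $\HH$, and the operators $\gamma_*\mathcal R$ have no common kernel.

Put $B=YT-TY'$. The four blocks of (3) assert that the following operators vanish:
\begin{align*}
&f(Y)T-Tf(Y')-\gamma(Y)B\beta(Y'),&&\gamma(Y)T-T\gamma(Y')-\gamma(Y)BR(Y'),\\
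&\beta(Y)T-T\beta(Y')-R(Y)B\beta(Y'),&&R(Y)T-TR(Y')-R(Y)BR(Y').
\end{align*}
Substitute (2) in \eqref{difference}. The case $k=0$ says that the first vanishes. In the other cases, let the remaining directions be matrix units, which select arbitrary entries. We find that the entries of the second operator annihilate $\mathcal R\beta_*$, that the entries of the third are annihilated by $\gamma_*\mathcal R$, and that the entries $\Theta$ of the fourth satisfy $\gamma_*\mathcal R\Theta\mathcal R\beta_*=0$. So all four vanish.
\end{proof}

\subsection{The construction}
The resolvent identity says that a certain subspace does not depend on the point. That subspace is the pencil.

\begin{lemma}\label{pencil}
Suppose $M$ satisfies Lemma \ref{resolvent}(3), with $\Sigma\ne\emptyset$. There is a closed subspace $\GG\subseteq(U\oplus\HH)\oplus(V\oplus\HH^d)$ such that the pencil
\begin{equation}\label{Ldef}
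L(X):\GG\otimes\C^n\to(U\oplus\HH)\otimes\C^n,\qquad L(X)(u,v)=u-\widehat Xv,
\end{equation}
is invertible at every $X\in\Sigma$, with
\begin{equation}\label{Linv}
L(X)^{-1}y=\big(y+\widehat XM(X)y,\ M(X)y\big).
\end{equation}
Thus $f=cL^{-1}b$ on $\Sigma$, where $b$ is the inclusion of $U$ and $c$ is the $V$-coordinate.
\end{lemma}

\begin{proof}
For $Y\in\Sigma$ consider the closed subspace
$$G(Y)=\{(u,v):v=M(Y)(u-\widehat Yv)\}.$$
Let $(u,v)\in G(Y')$ and $y=u-\widehat{Y'}v$, so that $v=M(Y')y$. For every $T$,
\begin{align*}
M(Y)(Tu-\widehat YTv)&=M(Y)Ty-M(Y)\big(\widehat YT-T\widehat{Y'}\big)M(Y')y\\
&=TM(Y')y=Tv.
\end{align*}
So $TG(Y')\subseteq G(Y)$. Taking $Y=Y'$ shows that $G(Y)=\GG_Y\otimes\C^n$ for a closed subspace $\GG_Y$. Taking $Y\neq Y'$ shows that $\GG_Y=\GG$ is independent of $Y$. By the definition of $G(X)$, the map \eqref{Ldef} is bijective with inverse \eqref{Linv}.
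\end{proof}

\subsection{Globalization}
It remains to choose weights.

\begin{proof}[Proof of Theorem \ref{main}]
Let $m_j$ bound $f$ on $K_j$. Choose $0<w_j\le1$ with
$$2w_j<\ve_j,\qquad4m_{j+1}w_j\le2^{-j}\ve_j.$$
The index of $Y\in D$ is the least $j$ with $Y\in K_j$; put $w(Y)=w_j$ for this $j$. We check \eqref{hyp} with $\Sigma=D$ and $\sigma=1$.

Let $Q_j$ project onto the blocks of $X$ of index at most $j$, and put
$$Z_j=X+Q_jWHWQ_j.$$
Then $Z_0=X$, and $Z_j=X+WHW$ for large $j$. Also $\|Z_j-Z_{j-1}\|\le2w_j$. Let $Z_j'$ be the restriction of $Z_j$ to $\ran Q_j$. We claim that $Z_j'\in K_{j+1}$ whenever $Q_j\neq 0$.

The restriction $Y$ of $Z_{j-1}$ to $\ran Q_j$ is the direct sum of $Z'_{j-1}$ and points of index $j$. By induction $Y\in K_j$. Hence $Y+z(Z_j'-Y)\in K_{j+1}$ for $|z|<\ve_j/(2w_j)$, which proves the claim. The Schwarz lemma on this disc gives
$$\|f(Z_j)-f(Z_{j-1})\|=\|f(Z_j')-f(Y)\|\le\frac{4m_{j+1}w_j}{\ve_j}\le2^{-j}.$$
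Summing over $j$ proves \eqref{hyp}.

Now apply Lemmas \ref{resolvent} and \ref{pencil}. By Lemma \ref{resolvent}(1), $M$ is bounded on each $K_j$. By \eqref{Linv}, so is $L^{-1}$.
\end{proof}

For $K=\{0\}$, the next result reduces to the usual realization theorem on the row ball.

\begin{corollary}\label{tube}
Let $K$ be a nonempty free set and $f$ a free function on $K^\ve$. Then $\|f\|\le1$ if and only if $f=cL^{-1}b$ on $K^\ve$, with $L,b,c$ of the form in Lemma \ref{pencil}, and
$$\|v_0\|^2+\ve\|v_1\|^2\le\|u_0\|^2+\ve^{-1}\|u_1-Xv_1\|^2$$
for all $X\in K$ and all $((u_0,u_1),(v_0,v_1))\in\GG\otimes\C^n$.
\end{corollary}

\begin{proof}
If $\|f\|\le1$, use $\Sigma=K$, $w=\sqrt\ve$ and $\sigma=0$. The inequality is Lemma \ref{resolvent}(1). For $\|H\|<\ve$ we have $\|HR(X)\|<1$, so $L(X+H)L(X)^{-1}=1-\widehat HM(X)$ is invertible. Moreover,
$$cL(X+H)^{-1}b=f(X)+\gamma(X)(1-HR(X))^{-1}H\beta(X).$$
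By Lemma \ref{resolvent}(2), this is the Taylor series of $f(X+H)$.

Conversely, if $L(X+H)(u,v)=(u_0,0)$, then $u_1-Xv_1=Hv_1$. The inequality then gives $\|v_0\|\le\|u_0\|$.
\end{proof}

\section{The envelope}

A resolvent set may have components which do not meet $D$. So the identity theorem does not show that identities persist, and we use the following instead.

\begin{lemma}\label{persist}
Let $L$ be admissible, and suppose $cL^{-1}b=0$ on $D$. There is an admissible pencil $L_0$ such that $cL^{-1}b=0$ on $D_L\cap D_{L_0}$.
\end{lemma}

\begin{proof}
Let $\GG_0$ be the closed span of the ranges of the entries of $L(X)^{-1}b$, for $X\in D$. Then $c\GG_0=0$. Let $\HH_0$ be the closed span of $\ran b$ and $A_1\GG_0,\dots,A_d\GG_0$. The identity $LL^{-1}b=b$ gives $A_0\GG_0\subseteq\HH_0$. So $L$ restricts to a pencil $L_0$ from $\GG_0$ to $\HH_0$.

For $X,X'\in D$ and small $H$, the tuple $\bbms X&H\\0&X'\ebms$ is in $D$. The top right block of $L^{-1}b$ there is
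$$L(X)^{-1}\Big(\sum A_j\otimes H_j\Big)L(X')^{-1}b.$$
Hence the entries of $L(X)^{-1}$ map each $A_j\GG_0$, $j\geq 1$, into $\GG_0$. They also map $\ran b$ into $\GG_0$. So $L_0(X)$ is invertible, its inverse is a restriction of $L(X)^{-1}$, and $L_0$ is admissible. On $D_L\cap D_{L_0}$ we have $L^{-1}b=L_0^{-1}b$, which $c$ annihilates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{envelope}]
(1) The sum and product of $c_1L_1^{-1}b_1$ and $c_2L_2^{-1}b_2$ are given by the pencils
$$\bbm L_1&0\\0&L_2\ebm,\qquad\bbm L_1&-b_1c_2\\0&L_2\ebm.$$
These are admissible, and they are invertible wherever $L_1$ and $L_2$ are. Any pencil $\Lambda$ is a corner of $\bbms1&-\Lambda\\0&1\ebms^{-1}$. So Lemma \ref{persist} applies to any identity on $D$ built by sums and products from pencils and finitely many functions $c_iL_i^{-1}b_i$. Such an identity persists on the resolvent set of some admissible pencil, and in particular on $\wD$.

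(2) If $\wD$ is everything, take $L=1$. Otherwise choose a sequence $Y_k\notin\wD$ which is dense in the complement of $\wD$ on every level. Choose admissible pencils $L_k$ with $Y_k\notin D_{L_k}$. Pick $s_k,t_k\in(0,1]$ such that the coefficients of $s_kL_k$ are contractions and $\|t_kL_k^{-1}\|\le1$ on $K_k$. Then
$$\Lambda=\bigoplus s_kL_k\ \text{ is a pencil,}\qquad\Phi=\bigoplus t_kL_k^{-1}\in\OO(D).$$
On $D$, both $\Phi\Lambda$ and $\Lambda\Phi$ equal $\bigoplus s_kt_kI$. By Theorem \ref{main} and the proof of (1), $\Phi$ extends to the resolvent set of a single admissible pencil $L$, and both identities hold there. Compressing to the $k$-th block shows that $L_k$ is invertible on $D_L$.

So the open set $D_L$ contains no $Y_k$, which gives $D_L\subseteq\wD$. The other inclusion holds by definition. Finally, $\|L^{-1}\|$ blows up at the boundary of $D_L$.
\end{proof}

\section{Pseudoconvex free sets}\label{pseudosection}

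Every resolvent set is uniformly pseudoconvex. Take
$$\rho(X)=\max(\|X\|,\|L(X)^{-1}\|).$$
Norms of holomorphic maps are plurisubharmonic, and the tube condition follows from the Neumann series.

For the converse, fix a uniformly pseudoconvex $D$. In this section we put $K_t=\{\rho\le t\}$. A sequence of these sets exhausts $D$, and $\OO(D)$ consists of the free functions bounded on every $K_t$.

\subsection{Subquotients}
We regard tuples as modules over the free algebra, and we count the zero module as a member of $D$. Submodules and quotients carry their natural inner products. A \dfn{$D$-submodule} is a submodule which belongs to $D$. A \dfn{$D$-subquotient} is a quotient of one $D$-submodule by another.

\begin{lemma}\label{abelian}
The set $D$ is closed under extensions, and under kernels, images and cokernels of intertwiners. Every $D$-subquotient of a point of $K_t$ lies in $K_t$.
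\end{lemma}

\begin{proof}
Let $X,Y\in D$ and $Z_z=\bbms X&zH\\0&Y\ebms$. Then $Z_z\in D$ for small $z$ by openness, and for all $z$ by similarity. The function $\rho(Z_z)$ is subharmonic and depends only on $|z|$. Therefore
\begin{equation}\label{mono}
\max(\rho(X),\rho(Y))=\rho(Z_0)\le\rho(Z_1).
\end{equation}

Let $T$ be an intertwiner from $X$ to $Y$, and let $t=\rho(X\oplus Y)$. The graph of $sT$ is a submodule of $X\oplus Y$. It is similar to $X$, and the quotient is similar to $Y$. By \eqref{mono}, both lie in $K_t$. As $s\to\infty$, the graph converges to $\ker T\oplus\ran T$ in the Grassmannian. So this submodule and its quotient lie in the closure of $K_t$, which is inside $D$. Now pass to direct summands. The last assertion follows from \eqref{mono}.
\end{proof}

Thus sums, intersections and preimages of $D$-submodules are $D$-submodules.

Let $Z\in D$ have size $n$. Under left multiplication by the $Z_j$, the space $M_n$ is a direct sum of copies of $Z$. Let $\A(Z)$ be its smallest $D$-submodule containing $I$. This is the usual Tannakian construction.

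\begin{lemma}\label{algebra}
$\A(Z)$ is an algebra. It contains the polynomials in $Z$ and commutes with the commutant of $Z$. Every $\A(Z)$-invariant subspace of a direct sum of copies of $Z$ is a $D$-submodule.
\end{lemma}

\begin{proof}
Let $g\in\A(Z)$, and let $T$ commute with $Z$. The maps $a\mapsto ag$ and $a\mapsto aT-Ta$ are intertwiners of $M_n$. So $\{a:ag\in\A(Z)\}$ and $\{a:aT=Ta\}$ are $D$-submodules containing $I$, and they contain $\A(Z)$. Polynomials belong to $\A(Z)$ because it is a submodule. Finally, each cyclic subspace $\A(Z)\xi$ is the image of the intertwiner $a\mapsto a\xi$.
\end{proof}

We will use the following compactness principle. If $Z$ is the direct sum of a finite set $F\subseteq K_t$, each $g\in\A(Z)$ is block diagonal, and its blocks respect all intertwiners among the points of $F$. Given such elements $g_F$ for all $F$, with a common norm bound, Tychonoff's theorem provides a pointwise cluster point. It is a bounded free function on $K_t$.

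\subsection{Approximation and division}
The next two estimates do not depend on the size of the matrices.

\begin{lemma}\label{runge}
Let $f$ be a scalar-valued free function on $K_t$ with $\|f\|\le1$, and let $\eta>0$. There is a free function $g$ on $K_{t+1}$ with $\|g\|\le2/\eta$ and with $\|f-g\|\le\eta$ on $K_{t-1}$.
\end{lemma}

\begin{proof}
Let $F\subseteq K_{t+1}$ be finite. Let $Z'$ be its direct sum, and let $Z$ be the direct sum of $F\cap K_{t-1}$, which we may assume nonempty. By compactness, it suffices to find $g\in\A=\A(Z')$ with $\|g\|\le2/\eta$ whose block on $Z$ is within $\eta$ of $f(Z)$.

We use the Hahn--Banach theorem, and replace $Z,Z'$ by multiples so that linear functionals become vector functionals. It suffices to show $|\langle f(Z)\xi,\zeta\rangle|\le1$ whenever $\xi,\zeta$ are vectors for $Z$ and $\xi',\zeta'$ are vectors for $Z'$ such that
$$\|\xi\|\le\frac1\eta,\qquad\|\xi'\|\le\frac\eta2,\qquad\|\zeta\|=\|\zeta'\|=1,$$
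and
$$\langle g\xi,\zeta\rangle+\langle g\xi',\zeta'\rangle=0\quad\text{for all }g\in\A.$$

Put $s=\eta^2/2$. Define a new Hilbert norm on the space of $Z$ by
$$\|Sv\|^2=\min_{g\in\A}\big(\|v-g\xi\|^2+s^2\|g\xi\|^2+\|g\xi'\|^2\big),\qquad S>0.$$
This is the quotient norm induced by the surjective intertwiner
$$Z\oplus\A\cdot(s\xi,\xi')\to Z,\qquad(v_1,v_2,v_3)\mapsto v_1+v_2/s,$$
whose source is a $D$-submodule of $Z\oplus Z\oplus Z'$. By Lemma \ref{abelian}, $\rho(SZS^{-1})\le t+1$.

Taking $g=1$ gives $\|S\xi\|\le\eta/\sqrt2$. For every $v$ and $g$ we have
$$\langle v,\zeta\rangle=\langle v-g\xi,\zeta\rangle-\langle g\xi',\zeta'\rangle.$$
So $|\langle v,\zeta\rangle|\le\sqrt2\|Sv\|$; that is, $\|S^{-1}\zeta\|\le\sqrt2$.

The function $z\mapsto\rho(S^zZS^{-z})$ is subharmonic and depends only on $\operatorname{Re}z$, so it is convex. It is at most $t-1$ at $0$ and at most $t+1$ at $1$. Hence $Y=S^{1/2}ZS^{-1/2}\in K_t$, and
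\begin{align*}
|\langle f(Z)\xi,\zeta\rangle|&=|\langle f(Y)S^{1/2}\xi,S^{-1/2}\zeta\rangle|\\
&\le\big(\|\xi\|\,\|S\xi\|\,\|\zeta\|\,\|S^{-1}\zeta\|\big)^{1/2}\le1.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{division}
Let $\delta$ be an $r\times m$ matrix of free polynomials. Suppose that for each $t$ there is $\kappa_t>0$ such that $\|\delta(X)v\|\ge\kappa_t\|v\|$ for all $X\in K_t$ and all $v$. Then $\Phi\delta=1$ for some $m\times r$ matrix $\Phi$ over $\OO(D)$.
\end{lemma}

\begin{proof}
We first solve the equation on $K_t$. Let $Z\in K_t$ and $\A=\A(Z)$. Regard $\A^r$ and $\A^m$ as left modules of rows, and let $e_1,\dots,e_m$ be the standard rows of $\A^m$.

We have $\A^r\delta=\A^m$. Otherwise the quotient has a simple quotient $Y$, and the images of the $e_i$ form a nonzero vector in the kernel of $\delta(Y)$. But every simple $\A$-module is a composition factor of the faithful module $Z$. So $Y$ is similar to a point of $K_t$, a contradiction.

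Fix $i$. We claim that some row $\phi\in\A^r$ with $\phi\delta=e_i$ has norm at most $1/\kappa_t$. By the Hahn--Banach theorem, it suffices to bound $\sum_l\langle\phi_l\xi_l,\zeta\rangle$ by $1/\kappa_t$ when $\xi=(\xi_l)$ and $\zeta$ are unit vectors for a multiple of $Z$ and $\zeta$ is orthogonal to
$$N=\Big\{\sum\psi_l\xi_l:\psi\in\A^r,\ \psi\delta=0\Big\}.$$
The module $Y=(\sum\A\xi_l)/N$ lies in $K_t$. The rule $\psi\delta\mapsto\sum\psi_l\xi_l+N$ defines a module map $\A^m\to Y$. If $y_1,\dots,y_m$ are the images of $e_1,\dots,e_m$, then $\delta(Y)y=(\xi_l+N)_l$. Thus $\|y\|\le1/\kappa_t$, and
$$\Big|\sum\langle\phi_l\xi_l,\zeta\rangle\Big|=|\langle y_i,\zeta\rangle|\le1/\kappa_t.$$
This proves the claim. By compactness, there is a bounded free function $\Psi_t$ on $K_t$ with $\Psi_t\delta=1$.

Now let $\Phi_1=\Psi_1$. Given a bounded solution $\Phi_j$ on $K_j$, use Lemma \ref{runge} to choose a bounded $G$ on $K_{j+1}$ which is close to $\Phi_j$ on $K_{j-1}$. Put
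$$\Phi_{j+1}=G+(1-G\delta)\Psi_{j+1}.$$
Then $\Phi_{j+1}\delta=1$, and on $K_{j-1}$,
$$\Phi_{j+1}-\Phi_j=(G-\Phi_j)(1-\delta\Psi_{j+1}).$$
We can make this smaller than $2^{-j}$. The limit of the $\Phi_j$ is the required $\Phi$.
\end{proof}

\subsection{Pseudoconvex sets are resolvent sets}

\begin{proof}[Proof of Theorem \ref{domains}]
By Theorem \ref{envelope}, $\wD=D_L$ for an admissible pencil $L$. In particular $\wD$ is uniformly pseudoconvex, so Lemma \ref{abelian} applies to it too. Suppose $\wD\ne D$.

\emph{There is a nonzero $Y\in\wD$ with no nonzero intertwiner into any point of $D$.} Take $Y'\in\wD\setminus D$ of least size. Since $D$ is closed under extensions, $Y'$ has no proper nonzero $\wD$-submodule. If $Y'$ does not have the stated property, it therefore embeds in some $X\in D$. Let $X_0$ be the smallest $D$-submodule of $X$ containing $Y'$. Then $X_0/Y'$ is nonzero and lies in $\wD$. It has the stated property, because the kernel of an intertwiner from $X_0$ into $D$ is a $D$-submodule.

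Take such a $Y$ of least size $m$. The property passes to nonzero quotients in $\wD$, so $Y$ has no proper nonzero $\wD$-submodule.

\emph{Approximate intertwiners out of $Y$ are injective.} Let $\mathcal P$ be the algebra of functions on $\wD$ generated by $1$, the coordinates, and the scalar matrix coefficients of $L^{-1}$. If a subspace is invariant under $\{g(Y):g\in\mathcal P\}$, then $L$ is invertible at the restriction of $Y$ to it. So there is no proper nonzero invariant subspace. By Burnside's theorem, there are $g_{ab}\in\mathcal P$ whose values at $Y$ are the matrix units of $M_m$.

Fix $t$. The resolvent identity and the product rule give a constant $C$ such that, for $X\in K_t$ and every $T$,
$$\|g_{ab}(X)\|\le C,\qquad\|g_{ab}(X)T-Tg_{ab}(Y)\|\le C\|XT-TY\|.$$
Given unit vectors $v,v'\in\C^m$, the function $g=\sum v'_a\overline{v_b}\,g_{ab}$ satisfies $g(Y)v=v'$. After enlarging $C$, we obtain
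$$\|T\|\le C\big(\|Tv\|+\|XT-TY\|\big)\quad\text{for all unit vectors }v.$$
So if $\|T\|=1$ and $\|XT-TY\|\le1/(2C)$, then $T$ has a left inverse $T^\dagger$ of norm at most $2C$.

\emph{The contradiction.} For such $X$ and $T$, the tuple
$$X'=X-(XT-TY)T^\dagger$$
satisfies $X'T=TY$. By the choice of $Y$, we have $X'\notin D$. Since a tube about $K_t$ lies in $D$, the quantity $\|XT-TY\|$ is bounded away from zero for $X\in K_t$ and $\|T\|=1$.

The operator and Hilbert--Schmidt norms of $T$ differ by a factor of at most $\sqrt m$. So the $dm\times m$ linear matrix polynomial
$$\delta(X):T\mapsto(X_jT-TY_j)_{j=1}^d$$
satisfies the hypothesis of Lemma \ref{division}. Hence $\Phi\delta=1$ on $D$, with $\Phi$ over $\OO(D)$. By Theorem \ref{envelope}(1), this identity holds at $Y\in\wD$. But $\delta(Y)$ annihilates $T=I$. Therefore $D=\wD=D_L$.
\end{proof}

\section{The scalar level}\label{scalarsection}

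For compact $K\subseteq\C^d$, let $K_{\rm nc}$ be the free set it generates. This consists of the commuting normal tuples with joint spectrum in $K$.

\subsection{Runge's theorem fails}
In one variable, Riemann sums for \eqref{cauchy} give Runge's theorem. The free Cauchy formula has no such discretization. The following is a free version of Wermer's example \cite{Wer}.

\begin{theorem}
There are a compact set $K\subseteq\C^4$ and a bounded free function $f$ on a tube about $K_{\rm nc}$ such that $\sup_K|f-r|\ge1$ for every free rational function $r$ regular on $K$.
\end{theorem}

\begin{proof}
Arrange the four variables in a $2\times2$ matrix. Let $K$ consist of the idempotents
$$e(z,w)=\bbm1\\w\ebm\bbm1-zw&z\ebm,\qquad|z|,|w|\le1.$$
A point of $K_{\rm nc}$ is an idempotent of uniformly bounded norm whose range is the graph of a contraction. For $X$ in a thin tube, the spectral subspace of $X$ for the eigenvalues near $1$ is therefore the graph of a uniformly bounded matrix $f(X)$. Intertwiners respect spectral subspaces, so $f$ is a free function. On $K$ we have $f=w$.

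On the first level, $r$ is a quotient of polynomials whose denominator $q$ has no zero on $K$. The loop
$$e(z,1/z)=\bbm0&z\\0&1\ebm,\qquad|z|=1,$$
is contractible in $K$, so $q$ has winding number zero along it. Hence $r$ has no pole on the disc $\bbms0&z\\0&1\ebms$, $|z|\le1$. Thus $\oint(f-r)\,dz=\oint dz/z=2\pi i$.
\end{proof}

\subsection{Which holomorphic functions are free}

\begin{theorem}\label{classical}
Let $f$ be a germ of a holomorphic function along a nonempty compact set $K\subseteq\C^d$. The following are equivalent.
\begin{enumerate}
\item $f$ is the first level of a bounded free function on a tube about $K_{\rm nc}$.
\item $f=cL^{-1}b$ for a pencil $L$ invertible on $K$.
\item $f$ extends holomorphically to a pseudoconvex open subset of $\C^d$ containing $K$, not necessarily connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{tube} gives (1)$\Rightarrow$(2), and the Neumann series gives (2)$\Rightarrow$(1). The first level of $D_L$ has a plurisubharmonic exhaustion, so (2)$\Rightarrow$(3).

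Assume (3), with open set $\Omega$. The case $d=1$ is \eqref{cauchy}, so let $d\ge2$. Let $\Omega_0\Subset\Omega$ be an open sublevel set of a plurisubharmonic exhaustion, containing a compact neighborhood $K'$ of $K$. Let $\HH$ be the Bergman space of $\Omega_0$. For $w\in\Omega_0$ define
$$B(w):\HH^d\to\HH,\qquad B(w)h=\sum(z_j-w_j)h_j.$$
By Skoda's division theorem \cite{Sko}, the range of $B(w)$ is $\HH_w=\{g\in\HH:g(w)=0\}$. So $(a,h)\mapsto a+B(w)h$ maps $\C\oplus\HH^d$ onto $\HH$, and the kernels of $B(w)$ form a holomorphic Hilbert bundle of infinite rank.

Over a Stein manifold such a bundle is holomorphically complemented and trivial \cite{Bun,Kui}. Hence there are a Hilbert space $\EE$ and a holomorphic $P:\Omega_0\to\mathcal B(\HH^d,\EE)$ such that
$$N(w)=(B(w),P(w)):\HH^d\to\HH_w\oplus\EE$$
is invertible. The set $\Omega_0$ is Runge in $\Omega$ \cite[Chapter 4]{Hor}, and the approximation extends to Banach space valued functions by nuclearity. So we may assume instead that $P$ is holomorphic on $\Omega$ and that $N(w)$ is invertible for $w\in K'$. Then $(\mathbf Ph)(z)=P(z)h$ defines a bounded operator $\mathbf P:\HH^d\to\HH\otimes\EE$.

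For $s>0$, define a pencil from $\C\oplus\bigoplus_{k\ge0}\HH^d\otimes\EE^{\otimes k}$ to $\bigoplus_{k\ge0}\HH\otimes\EE^{\otimes k}$ by
$$L(w)(a,h_0,h_1,\dots)=\big(a+B(w)h_0,\ B(w)h_1+s\mathbf Ph_0,\ B(w)h_2+s\mathbf Ph_1,\ \dots\big).$$
Split each output component $g_k$ into $g_k-g_k(w)$ and $g_k(w)$, and divide $g_k(w)$ by $s$ for $k\ge1$. This is a bounded invertible change of coordinates. In the new coordinates the output consists of $a$ and the pairs
$$\big(B(w)h_k+s(\mathbf Ph_{k-1}-P(w)h_{k-1}),\ P(w)h_k\big),\qquad k\ge0,$$
where $h_{-1}=0$. Thus $L(w)$ becomes $1\oplus\bigoplus_k(N(w)\otimes I)+O(s)$, uniformly for $w\in K'$. It is invertible on $K'$ when $s$ is small. The coordinate $a$ of $L(w)^{-1}(f,0,0,\dots)$ is $f(w)$, which proves (2).
\end{proof}

\section{Questions}
The results above leave the following problems open.
\begin{enumerate}
\item Is every pseudoconvex open subset of $\C^d$ exactly the first level of a resolvent set? Theorem \ref{classical} only treats compact subsets.
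\item For which bounded free sets $K$ is every bounded free function on a tube about $K$ a uniform limit on $K$ of free rational functions?
\item When can the pencil in Theorem \ref{main} be chosen Fredholm at every matrix tuple? This should be related to the free meromorphic functions of \cite{AMS}.
\item Can the existence of a free logarithm, asked about in \cite{Pas}, be read off from a pencil for the function?
\end{enumerate}

\end{document}
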